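\documentclass{amsart}
\title{Magic numbers and Coleman power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-classification: 11S31.\\ \indent Keywords: formal additive group, logarithmic derivative, Goss polynomials, Coleman power series}
\newcommand{\MMM}{{\mathcal{M}}}
\newcommand{\NNN}{{\mathcal{N}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\DDD}{{\mathbf{D}}}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of Anderson's theorem on the way automorphisms of the formal additive group in characteristic $p$ act on logarithmic derivatives of power series. Factoring a polynomial reduces the theorem to the series $1-tX$, and that case is settled by computing one coefficient in two ways. No combinatorics of digits is involved. The proof applies to all of Goss's magic numbers, not only to those coming from Anderson's $q$-critical integers, and so it enlarges his quotient of the module of Coleman power series.
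\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview and motivation}
Let $F$ be an invertible power series over a field of characteristic $p$. Anderson \cite[Thm.\ 1.3]{Anderson} (see also \cite{AndersonIJM}) discovered that certain coefficients of $XF'/F$ transform by a very simple rule when an additive power series is substituted into $F$. He used the rule to exhibit an explicit quotient of the module of Coleman power series \cite{Coleman} over a local field of characteristic $p$. His proof checks the rule on Artin-Hasse exponentials. This leads to sums of binomial coefficients modulo $p$, which he controls by the theorem of Lucas, a new well-ordering of the positive integers, and two combinatorial theorems about base $p$ expansions. We know of no other proof in the literature.

Our purpose is to show that all the combinatorics disappears if one extends scalars and checks the rule on the linear polynomials $1-tX$ instead. What is left is a few lines of calculation, of a kind familiar from the theory of Goss polynomials \cite{Goss80}, \cite{Gekeler88}. The resulting proof quotes no outside result, and it gives a statement (Theorem~\ref{Theorem:Main} below) more general than Anderson's.

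\subsection{Formulation of the main result}
We keep as close as we can to the notation of \cite{Anderson}.

\subsubsection{Additive power series}
Let $K$ be any field of characteristic $p>0$ and let $q>1$ be a power of $p$. The series $\sum_{j\geq 0}\alpha_jX^{q^j}$ with $\alpha_j\in K$ form a ring $R_{q,K}$ under addition and composition. Those with $\alpha_0=1$ form a group $\Gamma_{q,K}$ under composition, and $\gamma^{-1}$ always means the inverse in this group.

\subsubsection{Logarithmic differentiation}
For $F\in K[[X]]^\times$ we write
$$\DDD[F]=\frac{XF'(X)}{F(X)}=\sum_{k=1}^\infty d_k(F)X^k.$$

\subsubsection{The homomorphisms $\psi_S$}
Let $S$ be an arbitrary subset of $\{1,\dots,q-1\}$, and put
$$C(S)=\{(c+1)q^i-1\mid c\in S,\;i\geq 0\}.$$
The integer $(c+1)q^i-1$ is congruent to $c$ modulo $q-1$, so it determines both $c$ and $i$. Define $\psi_S:XK[[X]]\rightarrow X^2K[[X]]$ by
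$$\psi_S\left[\sum_{k=1}^\infty a_kX^k\right]=\sum_{k\in C(S)}a_kX^{k+1}.$$

\subsubsection{Anderson's choice of $S$}
Write $m^*$ for the prime-to-$p$ part of a positive integer $m$. An integer $0<c<q$ prime to $p$ is {\em $q$-critical} if $(c+1)^*\leq(m+1)^*$ whenever $0<m<q$ is prime to $p$ and congruent modulo $q-1$ to $p^ic$ for some $i\geq 0$. When $S$ is the set $C_q^0$ of $q$-critical integers, $C(S)$ and $\psi_S$ are the objects called $C_q$ and $\psi_q$ in \cite{Anderson}. Thus Anderson's theorem is the case $S=C_q^0$ of the next statement.

\begin{Theorem}\label{Theorem:Main}
Let $S\subset\{1,\dots,q-1\}$, $\gamma\in\Gamma_{q,K}$ and $F\in K[[X]]^\times$. Then
\begin{equation}\label{equation:Main}
\psi_S[\DDD[F\circ\gamma]]=\gamma^{-1}\circ\psi_S[\DDD[F]].
\end{equation}
\end{Theorem}
\noindent
In \S\ref{section:Reduction} we reduce the theorem to an identity for $F=1-tX$ (Proposition~\ref{Proposition:Linear}), and in \S\ref{section:Linear} we prove that identity. These two sections contain the whole proof and depend only on the notation above. The consequence for Coleman power series (Corollary~\ref{Corollary:Coleman}) is drawn in \S\ref{section:Coleman}.

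\subsection{Informal discussion}

\subsubsection{A numerical example}
Take $q=8$ and $\gamma=X+\alpha_1X^8+\alpha_2X^{64}+\cdots$. Put $a_k=d_k(F)$ and $b_k=d_k(F\circ\gamma)$. For $S=\{5\}$ the theorem says that
$$a_5=b_5,\qquad a_{47}=b_{47}+\alpha_1b_5^8,\qquad a_{383}=b_{383}+\alpha_1b_{47}^8+\alpha_2b_5^{64},$$
and so on. Since $C_8^0=\{1,3,7\}$, these relations are not among those stated in \cite{Anderson}.

\subsubsection{Goss polynomials}
Given $\gamma=\sum_j\alpha_jX^{q^j}\in\Gamma_{q,K}$, define polynomials $G_k(t)$ by
$$\sum_{k=1}^\infty G_k(t)X^k=\frac{tX}{1-t\gamma(X)}=-\DDD[1-t\gamma].$$
When $\gamma$ is the exponential of a lattice, these are the polynomials introduced by Goss \cite{Goss80}. The three facts which we derive and combine in \S\ref{section:Linear} are standard properties of them, namely
$$G_k=t\sum_{q^j<k}\alpha_jG_{k-q^j}\;\;(k>1),\qquad G_k=t^k\;\;(k\leq q),\qquad G_{qk}=G_k^q;$$
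see \cite[Prop.\ 3.4]{Gekeler88} or \cite[\S1.1]{Gekeler21}. If $\gamma^{-1}=\sum_j\beta_jX^{q^j}$, the case $F=1-tX$ of the theorem reads
$$G_{nq^i-1}(t)=\sum_{j=0}^i\beta_jt^{nq^i-q^j}\qquad(2\leq n\leq q,\;i\geq 0).$$
For $n=q$ this is a formula of Gekeler \cite[\S3]{Gekeler88}. Closely related identities, with applications to power sums of exponent $nq^i-1$, are due to Lara Rodr\'iguez and Thakur \cite{LaraThakur}. We therefore claim no novelty for the linear case. Our contribution is the observation that Anderson's theorem follows from it at once.

\subsubsection{Miscellaneous remarks}
$\;$

(i) The integers $(c+1)q^i-1$ with $0<c<q$ are the {\em magic numbers} of \cite[\S8.22]{Goss96}. Anderson \cite[\S1.4.3]{Anderson} noticed that the elements of $C_q$ are magic and left the connection unexplained. Theorem~\ref{Theorem:Main} shows that being magic is all that is needed. The reason is visible in \S\ref{section:Linear}: if $k$ is magic, then $G_{k+1}(t)=t^{k+1}$ for every $\gamma$.

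(ii) Anderson's combinatorial results give more than his main theorem. For instance, they produce a $\Gamma_{q,K}$-stable filtration of $K[[X]]^\times/K[[X^p]]^\times$; see \cite[\S3.8]{Anderson}. We neither use nor reprove them.

\section{Application to Coleman power series}\label{section:Coleman}
Here we repeat the deduction of \cite[Cor.\ 2.2]{Anderson}, with Theorem~\ref{Theorem:Main} as input. Nothing in this section is used later.

\subsection{Background}

\subsubsection{The Lubin-Tate group}
Let $\OO=\FF_q[[\pi]]$. Let $\OO_H$ be the ring of integers of a complete unramified extension $H$ of $\FF_q((\pi))$, with arithmetic Frobenius $\varphi$ and residue field $K$. The Lubin-Tate groups attached to $\pi$ are all isomorphic over $\OO$ by \cite[Thm.\ 1]{LubinTate}, so we work with the one belonging to $f=\pi X+X^q$. Its group law is $X+Y$. For $a=\sum_j\alpha_j\pi^j$ with $\alpha_j\in\FF_q$, its endomorphism $[a]$ reduces modulo $\pi$ to
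$$\theta(a)=\sum_{j=0}^\infty\alpha_jX^{q^j}\in R_{q,K}.$$
The map $\theta$ is a ring homomorphism carrying $1+\pi\OO$ into $\Gamma_{q,K}$.

\subsubsection{Coleman power series}
Coleman's norm operator $\NNN$ on $\OO_H[[X]]^\times$ is characterized by $\NNN[h]\circ f=\prod_{f(\lambda)=0}h(X+\lambda)$. The group of {\em Coleman power series} is
$$\MMM=\{h\in\OO_H[[X]]^\times\mid\NNN[h]=\varphi h\},$$
and $a\in\OO^\times$ acts on it by $h\mapsto h\circ[a]$. Reduction modulo $\pi$ is a group isomorphism $\rho:\MMM\rightarrow K[[X]]^\times$; see \cite[Lemma 13]{Coleman} and \cite[\S2.1.4]{Anderson}.

\subsubsection{The target module}
Let $P$ be the set of all integers $0<c<q$ prime to $p$, and let $V$ be the image of $\psi_P$. Then $V$ is a free left $R_{q,K}$-module of rank $q-q/p$, with basis $\{X^{c+1}\mid c\in P\}$.

\begin{Corollary}\label{Corollary:Coleman}
The homomorphism $\Psi=\psi_P\circ\DDD\circ\rho:\MMM\rightarrow V$ is surjective, and
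$$\Psi[h\circ[\omega u]]=\theta(\omega u)^{-1}\circ\Psi[h]\circ\theta(\omega)$$
for $h\in\MMM$, $\omega\in\FF_q^\times$ and $u\in1+\pi\OO$.
\end{Corollary}
\begin{proof}
Every $k\in C(P)$ is prime to $p$, and $\DDD[1+xX^k]\equiv kxX^k\bmod X^{k+1}$. Choosing the $x_k$ in $F=\prod_{k\in C(P)}(1+x_kX^k)$ one after another, we can therefore give the $d_k(F)$ with $k\in C(P)$ any prescribed values. Hence $\Psi$ is surjective. Since $d_k(F(\omega X))=\omega^kd_k(F)$ for every $F$, we have
$$\Psi[h\circ[\omega]]=\theta(\omega)^{-1}\circ\Psi[h]\circ\theta(\omega).$$
Now apply Theorem~\ref{Theorem:Main} with $F=\rho(h\circ[\omega])$ and $\gamma=\theta(u)$.
\end{proof}

\subsection{Remark}
Anderson's quotient is obtained by projecting $V$ onto the summand with basis $\{X^{c+1}\mid c\in C_q^0\}$. This summand is proper unless $q=p$ or $q=4$. Indeed, if $p$ is odd and $q>p$, then $c=2q/p+1$ lies in $P$ but is not $q$-critical (compare with $m=p+2$). If $p=2$ and $q\geq 8$, the same is true of $c=q/2+1$ (compare with $m=3$).

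\section{Reduction of the proof}\label{section:Reduction}
Enlarging $K$ changes neither side of (\ref{equation:Main}), so from now on $K$ is algebraically closed. Fix $\gamma=\sum_{j\geq0}\alpha_jX^{q^j}\in\Gamma_{q,K}$.

\subsection{Apparatus}

\subsubsection{Linear factors}\label{subsubsection:Factors}
Say that a group homomorphism $\phi:K[[X]]^\times\rightarrow(K,+)$ has {\em finite level} if it vanishes on $K^\times$ and, for some $N\geq1$, the value $\phi(F)$ depends only on $F$ modulo $X^N$. The maps $F\mapsto d_k(F)$ and $F\mapsto d_k(F\circ\gamma)$ have finite level, with $N=k+1$. Linear combinations and $q$th powers of homomorphisms of finite level again have finite level.

{\em A homomorphism of finite level is determined by its values at the series $1-tX$ with $t\in K^\times$.} Indeed, the truncation of $F$ modulo $X^N$ is a polynomial with nonzero constant term, so it factors as $F(0)\prod_\nu(1-t_\nu X)$ with $t_\nu\in K^\times$.

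\subsubsection{The Frobenius relation}
The geometric series gives $d_k(1-tX)=-t^k$. Hence $d_{qk}$ and $d_k^q$ agree at every $1-tX$, and \S\ref{subsubsection:Factors} yields the familiar relation
\begin{equation}\label{equation:Frobenius}
d_{qk}(F)=d_k(F)^q\qquad(k\geq1,\;F\in K[[X]]^\times).
\end{equation}

\begin{Proposition}\label{Proposition:Linear}
Let $N=nq^i$, where $2\leq n\leq q$ and $i\geq0$. If $F=1-tX$ with $t\in K^\times$, then
\begin{equation}\label{equation:Key}
d_{N-1}(F)=\sum_{j=0}^i\alpha_j\,d_{N-q^j}(F\circ\gamma).
\end{equation}
\end{Proposition}
\noindent The proof is in \S\ref{section:Linear}.

\subsection{Proof of Theorem~\ref{Theorem:Main}, granting the proposition}
As functions of $F$, both sides of (\ref{equation:Key}) are homomorphisms of finite level. By \S\ref{subsubsection:Factors}, therefore, (\ref{equation:Key}) holds for all $F\in K[[X]]^\times$. With $n$ running over $\{c+1\mid c\in S\}$, we obtain
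\begin{align*}
\gamma\circ\psi_S[\DDD[F\circ\gamma]]
&=\sum_n\sum_{m,j\geq0}\alpha_j\,d_{nq^m-1}(F\circ\gamma)^{q^j}X^{nq^{m+j}}\\
&=\sum_n\sum_{i\geq0}\sum_{j=0}^i\alpha_j\,d_{nq^i-q^j}(F\circ\gamma)\,X^{nq^i}&&\text{by (\ref{equation:Frobenius})}\\
&=\sum_n\sum_{i\geq0}d_{nq^i-1}(F)\,X^{nq^i}&&\text{by (\ref{equation:Key}).}
\end{align*}
The last sum is $\psi_S[\DDD[F]]$. Composing on the left with $\gamma^{-1}$ gives (\ref{equation:Main}).
\qed

\section{Proof of Proposition~\ref{Proposition:Linear}}\label{section:Linear}
Put $b_k=d_k(F\circ\gamma)=d_k(1-t\gamma)$. Since $\gamma'=1$, we have
\begin{equation}\label{equation:Generating}
\sum_{k=1}^\infty b_kX^k=\frac{-tX}{1-t\gamma}.
\end{equation}
We compute $b_N$ in two ways.

First, $\gamma\equiv X\bmod X^q$, so the right side of (\ref{equation:Generating}) is congruent to $-tX/(1-tX)$ modulo $X^{q+1}$. As $n\leq q$, it follows that $b_n=-t^n$, and then (\ref{equation:Frobenius}) gives
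$$b_N=b_n^{q^i}=-t^N.$$

Second, multiply (\ref{equation:Generating}) by $1-t\gamma$ and compare coefficients of $X^N$. As $1\leq q^i<N\leq q^{i+1}$, the result is
$$b_N=t\sum_{j=0}^i\alpha_jb_{N-q^j}.$$

Equating the two values and dividing by $t$, we find that
$$\sum_{j=0}^i\alpha_jb_{N-q^j}=-t^{N-1}=d_{N-1}(1-tX),$$
which is (\ref{equation:Key}). This proves the proposition, and hence Theorem~\ref{Theorem:Main}.
\qed

\end{document}
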